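\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SD}{\Sigma_{\mathcal D}}
\newcommand{\SN}{\Sigma_{\mathcal N}}
\newcommand{\LL}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\I}{\mathcal I}
\newcommand{\BB}{\mathcal B}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Optimal regularity at the Dirichlet--Neumann interface]{Optimal regularity at the Dirichlet--Neumann interface for nonlinear fractional elliptic problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact regularity of solutions to mixed Dirichlet--Neumann problems for the regional fractional $p$-Laplacian and its anisotropic variants. For all $1<p<\infty$ and $1/p<s<1$, the optimal H\"older exponent is $s-1/p$. We also identify the leading term at the interface and prove estimates that are uniform when the Dirichlet part moves.
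\end{abstract}
\maketitle

\section{Introduction}

We determine the optimal regularity of solutions to the mixed problem
\begin{equation}\label{P}\tag{$P$}
\left\{\begin{aligned}
\mathrm{p.v.}\int_\Omega |u(x)-u(y)|^{p-2}\big(u(x)-u(y)\big)K(x,y)\,dy&=f(x)&&\text{in }\Omega,\\
u&=0&&\text{on }\SD,
\end{aligned}\right.
\end{equation}
with the natural (Neumann) condition on $\SN=\partial\Omega\setminus\SD$. Here $1<p<\infty$ and $1/p<s<1$, which is the whole range in which functions of $W^{s,p}(\Omega)$ have traces. The basic example is the regional fractional $p$-Laplacian, $K(x,y)=|x-y|^{-N-sp}$. In general we assume, for some $0<\alpha<1$,
\begin{equation*}
(\mathfrak H)\ \left\{\begin{array}{l}
\Omega\subset\R^N,\ N\ge2,\text{ is a bounded $C^{1,\alpha}$ domain;}\\[2pt]
\SD\neq\emptyset\text{ is a compact $(N-1)$-dimensional $C^{1,\alpha}$ submanifold of $\partial\Omega$ with boundary $\Gamma$;}\\[2pt]
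K(x,y)=a\big(x,y,\tfrac{x-y}{|x-y|}\big)|x-y|^{-N-sp},\text{ where }a(x,y,e)=a(y,x,-e);\\[2pt]
a:\overline\Omega\times\overline\Omega\times\mathbb S^{N-1}\to(0,\infty)\text{ is uniformly $C^\alpha$ in $(x,y)$ and uniformly Lipschitz in $e$.}
\end{array}\right.
\end{equation*}
We take $f\in L^q(\Omega)$ with $q>\max\{1,\frac N{sp}\}$, and we set
\[
\beta=s-\frac1p,\qquad \gamma_q=\frac{sp-N/q}{p-1}.
\]
The exponent $\gamma_q$ is the one dictated by the scaling of $f$. It exceeds $\beta$ exactly when $q>\frac N{1+\beta}$. Our main result reads as follows.

\begin{theorem}\label{T1}
Assume $(\mathfrak H)$ and $q\ne\frac N{1+\beta}$. Then the solution to \eqref{P} satisfies
\[
\|u\|_{C^{\gamma}(\overline\Omega)}\le C\|f\|_{L^q(\Omega)}^{1/(p-1)},\qquad \gamma=\min\{\beta,\gamma_q\},
\]
with $C$ independent of $f$. In particular $u\in C^{s-1/p}(\overline\Omega)$ if $q>\frac N{1+\beta}$.
\end{theorem}

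For $q=\frac N{1+\beta}$ one obtains every exponent below $\beta$. The next theorem describes the singularity, and shows that $\beta$ cannot be improved for any kernel or domain with $\Gamma\neq\emptyset$.

\begin{theorem}\label{T2}
Assume $(\mathfrak H)$ and $q>\frac N{1+\beta}$. For each $z\in\Gamma$ there is a nonzero function $\Phi_z\ge0$ on $\R^N$, homogeneous of degree $s-1/p$ and independent of $f$, such that the solution to \eqref{P} satisfies
\[
u(x)=k(z)\,\Phi_z(x-z)+o\big(|x-z|^{s-1/p}\big)\quad\text{as }x\to z,\text{ uniformly in }z\in\Gamma,
\]
for some $k\in C(\Gamma)$. If $f\ge0$ and $f\not\equiv0$, then $k>0$ on $\Gamma$, and there are $c,C>0$ such that
\begin{equation}\label{two}
c\,\dist(x,\SD)^{s-1/p}\le u(x)\le C\dist(x,\SD)^{s-1/p}\qquad\text{for all }x\in\partial\Omega.
\end{equation}
\end{theorem}

No explicit barrier is available for \eqref{P}, and the exponent comes instead from a balance of energy. Displacing $\Gamma$ by $h$ changes the energy by an amount of order $h$. A singularity of degree $\gamma$ carries energy $h^{2+(\gamma-s)p}$ within distance $h$ of $\Gamma$. The two agree when $\gamma=s-1/p$. This is the reasoning behind Griffith's energy release rate in fracture mechanics. We use it to construct a solution in the half-space that grows exactly like $r^\beta$ (Proposition \ref{profile}). The closest antecedents are Savar\'e's use of translations for the local mixed problem \cite{Sav}, and the work of Ros-Oton and Weidner \cite{RW}, who obtain a half-line solution with prescribed growth for linear nonlocal operators by blowing up the minimizer of a free boundary problem.

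The second difficulty is to pass to curved interfaces and variable kernels without any loss in the exponent. One cannot subtract the model solution, because the equation is nonlinear. We use instead a quantitative strong comparison principle, valid up to the Neumann boundary and the interface (Lemma \ref{comp}). The De Giorgi estimates that we need follow \cite{DKP,Coz}, and the compactness argument follows the scheme of \cite{Ser,Fall}.

Finally we let the boundary conditions move. Write $\Delta_\rho(z)=\{x\in\partial\Omega:|x-z|\le\rho\}$ for $z\in\partial\Omega$, and let $\mathcal F_\rho$ be the family of nonempty closed sets that are unions of such discs of radius $\rho$. Within $\mathcal F_\rho$, components may merge and the Neumann part may develop cusps or disappear. Let $u_\Sigma$ be the solution with Dirichlet part $\Sigma$, and let $d_H$ be the Hausdorff distance.

\begin{theorem}\label{T3}
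Let $\Omega$ and $K$ be as in $(\mathfrak H)$, let $\rho>0$ be small, and let $\|f\|_{L^q(\Omega)}\le1$ with $q>\frac N{1+\beta}$. There is $C_\rho$ such that, for all $\Sigma,\Sigma'\in\mathcal F_\rho$,
\[
\|u_\Sigma\|_{C^{s-1/p}(\overline\Omega)}\le C_\rho,\qquad
\|u_\Sigma-u_{\Sigma'}\|_{L^\infty(\Omega)}\le C_\rho\, d_H(\Sigma,\Sigma')^{s-1/p}.
\]
The exponent is optimal in both estimates.
\end{theorem}

For second order equations, H\"older continuity in the mixed problem is due to Stampacchia \cite{Sta}, and the threshold $1/2$ to Shamir \cite{Sha}. Formally this is the case $s=1$, $p=2$ above. Our starting point is the paper of Carmona, Colorado, Leonori and Ortega \cite{CCLO}. They extend Stampacchia's theorem to the spectral fractional Laplacian, with an unspecified exponent below $1/2$, and study its uniformity under moving boundary conditions. For $p=2$ our energy space is theirs (see \cite{EHT}), but the operator is different. The spectral operator has the eigenfunctions of the classical mixed problem, and hence its singularities, whereas \eqref{P} has a singularity of its own.

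The linear regional operator is well understood under a single boundary condition \cite{BBC,AFR,Fall,FR}. So is the fractional $p$-Laplacian with exterior Dirichlet data \cite{IMS,IMS2,IM}; see also \cite{BQ} for homogeneous solutions in cones and \cite{Jar,BRS,YZ} for interior strong comparison principles. The number $s-1/2$ is known as the degree of the positive $s$-harmonic function in a slit plane \cite{BJ}. To our knowledge, no explicit exponent at $\Gamma$ was known for \eqref{P}, even for $p=2$ and $a\equiv1$.

\section{Functional setting and preliminaries}

We write $J(t)=|t|^{p-2}t$, $\delta u=u(x)-u(y)$ and $[u]_A^p=\iint_{A\times A}|\delta u|^p|x-y|^{-N-sp}$. Let $W^{s,p}_{\SD}(\Omega)$ be the space of functions in $W^{s,p}(\Omega)$ with zero trace on $\SD$. By the trace and Poincar\'e inequalities, $[\,\cdot\,]_\Omega$ is an equivalent norm on it, with constants that depend on $\SD$ only through a lower bound for its measure. Since $q>N/(sp)$, we can fix a finite $p^*>pq'$ with $W^{s,p}\subset L^{p^*}$.

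\begin{definition}
A function $u\in W^{s,p}_{\SD}(\Omega)$ solves \eqref{P} if
\[
\E_K(u,\varphi):=\frac12\iint J(\delta u)\,\delta\varphi\,K\,dx\,dy=\int f\varphi\qquad\text{for all }\varphi\in W^{s,p}_{\SD}(\Omega).
\]
\end{definition}

The solution exists and is unique by strict convexity. Since $J$ is strictly increasing, the comparison principle holds: if $u,v$ solve equations with the same kernel and right-hand sides $f\le g$, and $(u-v)_+$ is a test function for both, then $u\le v$. With $m=\min\{p,2\}$, we have for $t\ge t'$
\begin{equation}\label{J}
\begin{aligned}
J(t)-J(t')&\le C(|t|+|t'|)^{p-m}(t-t')^{m-1},\\
J(t)-J(t')&\ge c_M(t-t')^p\qquad\text{if }|t|,|t'|\le M.
\end{aligned}
\end{equation}

\begin{lemma}\label{bdd}
The solution to \eqref{P} satisfies $\|u\|_{L^\infty}\le C\|f\|_{L^q}^{1/(p-1)}$.
\end{lemma}
\begin{proof}
Let $\|f\|_{L^q}=1$. Testing with $(u-k)_+$, $k\ge0$, gives $\|(u-k)_+\|_{L^{p^*}}^{p-1}\le C|\{u>k\}|^{1/q'-1/p^*}$. Hence $(h-k)^{p^*}|\{u>h\}|\le C|\{u>k\}|^b$ for $h>k$, where $b=(p^*/q'-1)/(p-1)>1$. Stampacchia's lemma \cite[Ch.~II, Lemma B.1]{KS} gives $u\le C$. The same applies to $-u$.
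\end{proof}

\subsection*{Model problems}
Let $H=\{x_N>0\}$, $D_t=\{x_N=0,\ x_1\le t\}$ and $\Gamma_0=\{x_1=x_N=0\}$. A \emph{configuration} $(X,D)$ is a translate of one of
\[
(\R^N,\emptyset),\qquad(H,\emptyset),\qquad(H,\partial H),\qquad(H,D_0).
\]
The last is called \emph{mixed}, and its \emph{interface} is the corresponding translate of $\Gamma_0$. Balls are centred in $\overline X$, the symbol $B_r(z)$ denotes the intersection of the open ball with $\overline X$, and $B_r=B_r(0)$. Set
\[
\sigma=\frac{sp-1}{p-1}\in(\beta,s),\qquad \omega(x)=(1+|x|)^\sigma .
\]
A \emph{kernel} is a symmetric measurable function on $X\times X$ with $\Lambda^{-1}\le K(x,y)|x-y|^{N+sp}\le\Lambda$. Constants that depend only on $N,s,p,q,\alpha,\Lambda$ are called \emph{universal}.

\begin{definition}
We say that $\LL_Ku=f$ in a ball $B$ if $u\in W^{s,p}(B)$, $u/\omega$ is bounded in $X$, $u$ has zero trace on $D\cap B$, and $\E_K(u,\varphi)=\int f\varphi$ for every $\varphi\in W^{s,p}(X)$ with compact support in $B$ and zero trace on $D$. Here $\E_K$ is an integral over $X\times X$.
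\end{definition}

A kernel is \emph{flat} if it has the form $K_0(x-y)$, where $K_0$ is homogeneous of degree $-N-sp$ and $\Lambda$-Lipschitz on the unit sphere. An \emph{entire solution} solves $\LL_{K_0}u=0$ in every ball, for a flat $K_0$. A kernel $K$ is \emph{$\tau$-flat in $B$} if for every $z\in B$ there is a flat kernel $K_z$, the \emph{frozen kernel}, such that
\begin{equation}\label{flat}
|K(x,y)-K_z(x-y)|\le\tau\,(|x-z|+|y-z|)^\alpha|x-y|^{-N-sp}\qquad(x,y\in X).
\end{equation}
Under the rescaling $u\mapsto\lambda u(z+r\,\cdot)$, the kernel becomes $r^{N+sp}K(z+rx,z+ry)$ and the frozen kernels do not change. The number $\tau$ is multiplied by $r^\alpha$, and $\|f\|_{L^q}$ by $(\lambda r^{\gamma_q})^{p-1}$.

\subsection*{Flattening}
Let $u$ solve \eqref{P} and let $x_0\in\overline\Omega$. There is a $C^{1,\alpha}$ diffeomorphism $\Psi$ from $\{|x|\le2\}$ onto an arbitrarily small neighbourhood of $x_0=\Psi(0)$, under which a configuration $(X,D)$ corresponds to $(\Omega,\SD)$. Let $j=|\det D\Psi|$. Put $\tilde u=u\circ\Psi$ in $B_2$ and $\tilde u=0$ elsewhere. Put $\tilde K=K(\Psi x,\Psi y)j(x)j(y)$ in $B_2\times B_2$ and $\tilde K=|x-y|^{-N-sp}$ elsewhere. Then $\LL_{\tilde K}\tilde u=\tilde f$ in $B_1$, where
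\begin{equation}\label{ftilde}
\tilde f(x)=j(x)\Big(f(\Psi x)+\int_{\Omega\setminus\Psi(B_2)}\!\!J\big(u(y)-\tilde u(x)\big)K(\Psi x,y)\,dy\Big)+J(\tilde u(x))\int_{X\setminus B_2}\!\!\tilde K(x,y)\,dy .
\end{equation}
By Lemma \ref{bdd}, $\|\tilde f\|_{L^q(B_1)}\le C\|f\|_{L^q}$. Moreover
\[
\Psi x-\Psi y=D\Psi(z)(x-y)+O\big((|x-z|+|y-z|)^\alpha|x-y|\big).
\]
So $\tilde K$ is $\tau$-flat in $B_1$ for suitable $\tau$ and $\Lambda$, with frozen kernels that depend continuously on $z$.

\subsection*{De Giorgi estimates}
The next three lemmas hold for every kernel and every configuration.

\begin{lemma}\label{cacc}
Let $\frac12\le r<R\le4$ and $\LL_Ku=f$ in $B_R$. Let $W=(u-k)_+$, where $k\ge0$ unless $D\cap B_R=\emptyset$. If $W\le\Theta\omega$ and $\|f_+\|_{L^q(B_R)}\le\Theta^{p-1}$, then
\[
[W]^p_{B_r}+\int_{B_r}W\int_{B_r}(k-u)_+^{p-1}\le C(R-r)^{-N-p}\,\Theta^{p-1}\|W\|_{L^{q'}(B_R)}.
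\]
\end{lemma}
\begin{proof}
Test with $W\zeta^p$, where $\zeta$ is a cutoff between $B_r$ and $B_{(r+R)/2}$. If $u(x)\ge u(y)$, then
\[
J(\delta u)\,\delta(W\zeta^p)\ge\tfrac12\min\{\zeta(x),\zeta(y)\}^p\big(|\delta W|^p+W(x)(k-u(y))_+^{p-1}\big)-CW(x)^p|\delta\zeta|^p .
\]
This is immediate for $u(y)\le k$, and follows from Young's inequality for $u(y)>k$. We use it on $B_R\times B_R$. For $y\notin B_R$ the integrand is at least $-W(y)^{p-1}W(x)\zeta(x)^p$. The negative terms contribute at most $C(R-r)^{-N-p}\Theta^{p-1}\int_{B_R}W$, and $\int fW\zeta^p\le\Theta^{p-1}\|W\|_{L^{q'}(B_R)}$.
\end{proof}

\begin{lemma}\label{growth}
For each $\eta\in(0,\frac12]$ there is $\mu\in(0,\frac\eta2)$ with the following property. Let $\LL_Ku=f$ in $B_2$, and let $M\ge\eta$ unless $D\cap B_2=\emptyset$. If
\[
\|f_+\|_{L^q(B_2)}\le\mu^{p-1},\qquad u\le M+\mu|x|^\sigma,\qquad|\{u\le M-\eta\}\cap B_1|\ge\eta,
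\]
then $u\le M-\mu/2$ in $B_{1/2}$.
\end{lemma}
\begin{proof}
Lemma \ref{cacc} applies with $\Theta=2\mu$ at every level $k\ge M-\mu$. At the level $M-\mu$ it gives $\int_{B_1}(u-M+\mu)_+\le C_\eta\mu^p$. Put
\[
k_i=M-\tfrac\mu2-2^{-i-2}\mu,\qquad r_i=\tfrac12+2^{-i-1},\qquad y_i=|\{u>k_i\}\cap B_{r_i}|.
\]
Then $y_0\le C_\eta\mu^{p-1}$. Lemma \ref{cacc} and the Sobolev inequality give $2^{-ip}y_{i+1}^{p/p^*}\le C2^{i(N+p)}y_i^{1/q'}$. Since $p^*>pq'$, we get $y_i\to0$ if $\mu$ is small.
\end{proof}

\begin{lemma}\label{basic}
\emph{(i)} If $\LL_Ku=f$ in $B_2$, $|u|\le\omega$ and $\|f\|_{L^q}\le1$, then $u$ has a universal modulus of continuity in $B_1$.

\emph{(ii)} If $\LL_Ku=f$ in $B_{2r}(z)$, $|u(x)-u(z)|\le\Theta\,\omega(\frac{x-z}r)$ in $X$, and $r^{\gamma_q}\|f\|_{L^q}^{1/(p-1)}\le\Theta$, then
\[
\int_{B_r(z)}\int_X|\delta u|^pK\,dy\,dx\le C\Theta^pr^{N-sp}.
\]

\emph{(iii)} If $\LL_Ku=f\ge0$ in $B$, and $u\ge0$, $u\not\equiv0$ in $X$, then $u>0$ in $B\setminus D$.
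\end{lemma}
\begin{proof}
(i) Let $\eta$ be small and universal, and let $\mu$ be given by Lemma \ref{growth}. Suppose first that
\begin{equation}\label{ind}
|u|\le1+\mu|x|^\sigma,\qquad\|f\|_{L^q(B_2)}\le\mu^{p-1},\qquad\text{and either }0\in D\text{ or }D\cap B_2=\emptyset.
\end{equation}
If $0\in D$, the function $g=(\frac12-|u|)_+$ has trace $\frac12$ on $D\cap B_1$ and is bounded in $W^{s,p}(B_1)$ by Lemma \ref{cacc}. The trace inequality in $W^{s',p}$, $1/p<s'<s$, and interpolation give $\|g\|_{L^p(B_1)}\ge c$. So Lemma \ref{growth} applies to both $u$ and $-u$, with $M=1$. If $D\cap B_2=\emptyset$, it applies to at least one of them.

Fix $\rho<\frac12$ with $\rho^\sigma\le\frac14$ and $\rho^{\gamma_q}\le\frac12$. In both cases $|u-b|\le1-\mu/8$ in $B_\rho$, where $b=0$ in the first case and $b=\pm3\mu/8$ in the second. Hence $(1+\mu/8)(u(\rho\,\cdot)-b)$ satisfies \eqref{ind} again. By iteration, $\operatorname{osc}_{B_t}u\le Ct^{\alpha_0}$ for a universal $\alpha_0>0$, and $|u|\le Ct^{\alpha_0}$ in $B_t$ if $0\in D$.

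In general, apply this to $\frac\mu3u(x_0+r\,\cdot)$ for $x_0\in B_{3/2}$. Take $r=\frac14$ if $x_0\in D$, and $r=\min\{\frac14,\frac12\dist(x_0,D)\}$ otherwise. The first choice shows that $u$ is uniformly small near $D$, and the second gives equicontinuity away from $D$.

(ii) If $B_{2r}(z)$ misses $D$, subtract $u(z)$. Otherwise $|u(z)|\le3\Theta$. Now rescale and apply Lemma \ref{cacc} to $\pm u$ with $k=0$. The integral over distant pairs converges because $\sigma<s$.

(iii) If $u$ vanished in a ball contained in $B$, a nonzero test function $\varphi\ge0$ supported there would give $\E_K(u,\varphi)<0$. Thus Lemma \ref{growth} applies to $-u$, with $M=0$ and some $\eta>0$, after rescaling around any point of $B\setminus D$.
\end{proof}

\begin{lemma}\label{compact}
Let $\LL_{K^n}u_n=f_n$ in $B_{R_n}$, $R_n\to\infty$, for configurations that coincide with a fixed $(X,D)$ in $\{|x|<R_n\}$. Assume that $|u_n|\le C\omega$, that $\|f_n\|_{L^q}\to0$, and that $K^n$ is $\tau_n$-flat with $\tau_n\to0$. Then a subsequence of $u_n$ converges locally uniformly in $\overline X$ to an entire solution, whose kernel is the limit of the kernels frozen at $0$.
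\end{lemma}
\begin{proof}
The functions and the frozen kernels converge along a subsequence, by Lemma \ref{basic}(i) and the Arzel\`a--Ascoli theorem. On the pairs with one point in a fixed ball, $J(\delta u_n)K^n|x-y|^{(N+sp)/p}$ converges pointwise and is bounded in $L^{p'}$ by Lemma \ref{basic}(ii). So it converges weakly, and the equation passes to the limit.
\end{proof}

\section{H\"older regularity}

This section contains the proof of Theorem \ref{T1}. We first obtain all exponents below $\beta$ from a Liouville theorem. Then we construct the singular solution, and finally we compare $u$ with it.

\smallskip\noindent{\bf Notation.} Let $\I_R(u)$ be the integral of $|\delta u|^pK$ over the pairs with at least one point in $B_R$. For a flat kernel put
\[
\BB(v,u)=\iint\big(|\delta v|^p-|\delta u|^p-pJ(\delta u)\,\delta(v-u)\big)K_0 .
\]
The integrand is nonnegative, and $\BB(v,u)=0$ only if $v-u$ is constant. If $\LL_{K_0}u=0$ and $v-u$ is a test function that vanishes outside $B_R$, then $\BB(v,u)=\I_R(v)-\I_R(u)$.

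If $\chi$ is smooth and supported in $B_R$, and $0\le h\|\nabla\chi\|_\infty\le\frac14$, then $T(x)=x-h\chi(x)e_1$ is a diffeomorphism of $\overline H$. Since $K_0$ is homogeneous and Lipschitz on the sphere, a change of variables gives
\begin{equation}\label{inner}
\I_R(u\circ T)\le(1+Ch\|\nabla\chi\|_\infty)\,\I_R(u).
\end{equation}

Our first tool is a Caccioppoli inequality for differences.

\begin{lemma}\label{diff}
Let $u,v\in W^{s,p}(B)$ be bounded by a multiple of $\omega$ in $X$, and let $0\le\zeta\le1$ be Lipschitz with compact support in $B$. Put $w=u-v$, $W=(w-k)_+$ and $G=|\delta u|+|\delta v|$. Then
\begin{equation}\label{diffeq}
\int_XW\zeta^2(x)\int_{\{w\le k\}}\big(J(\delta u)-J(\delta v)\big)K\,dy\,dx\le\E_K(u,W\zeta^2)-\E_K(v,W\zeta^2)+C\mathcal R,
\end{equation}
where the integrand on the left is nonnegative and
\[
\mathcal R=\int_{\{\zeta>0\}}W(x)\int_X\frac{W(y)^{m-1}G^{p-m}|\delta\zeta|^m}{|x-y|^{N+sp}}\,dy\,dx .
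\]
\end{lemma}
\begin{proof}
In $\E_K(u,W\zeta^2)-\E_K(v,W\zeta^2)$, the pairs with a point in $\{w\le k\}$ give exactly the left side of \eqref{diffeq}. For the other pairs, assume by symmetry that $t=W(y)-W(x)\ge0$, and put $P=\delta(W\zeta^2)$. Then
\[
\big(J(\delta u)-J(\delta v)\big)P\ge-CG^{p-m}t^{m-1}P_+
\]
by \eqref{J}. If $P>0$, then $\zeta(x)>0$, and
\[
P\le2W(x)|\delta\zeta|,\qquad tP=W(x)W(y)|\delta\zeta|^2-|\delta(W\zeta)|^2\le W(x)W(y)|\delta\zeta|^2 .
\]
Hence $t^{m-1}P=(tP)^{m-1}P^{2-m}\le2W(x)W(y)^{m-1}|\delta\zeta|^m$.
\end{proof}

To estimate $\mathcal R$ near the diagonal we use H\"older's inequality. If $B$ has radius $\ell$ and $[u]_B^p+[v]_B^p\le C\ell^{N+(\gamma-s)p}$, it gives
\begin{equation}\label{near}
\iint_{B\times B}G^{p-m}|x-y|^{m-N-sp}\le C\ell^{N+\gamma(p-m)+m-sp}.
\end{equation}

\begin{lemma}\label{reduce}
Write $x=(\bar x,\xi)$, where $(X,D)$ is invariant under translations in $\xi$. A function $u(\bar x)$ is an entire solution for $K_0$ if and only if it is one, in the variables $\bar x$, for the flat kernel $\bar K_0(\bar h)=\int K_0(\bar h,\xi)\,d\xi$ (with a larger universal $\Lambda$).
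\end{lemma}
\begin{proof}
For a test function $\varphi$ let $\bar\varphi=\int\varphi\,d\xi$. Every test function of $\bar x$ has this form. The part of $\E_{K_0}(u,\varphi)$ with $|\bar x-\bar y|>\epsilon$ equals $\int\varphi(x)\int_{|\bar x-\bar y|>\epsilon}J(\delta u)K_0\,dy\,dx$. Integrating out the $\xi$ variables and letting $\epsilon\to0$ gives $\E_{K_0}(u,\varphi)=\E_{\bar K_0}(u,\bar\varphi)$.
\end{proof}

\begin{theorem}\label{liou}
Let $u$ be an entire solution with $|u(x)-u(y)|\le C(1+|x-y|)^\gamma$ in $X\times X$. Assume $0<\gamma<\beta$ if the configuration is mixed, and $0<\gamma<\sigma$ otherwise. Then $u$ is constant.
\end{theorem}
\begin{proof}
\emph{Step 1: $u$ is invariant under every translation $h$ that preserves $(X,D)$.}
By Lemma \ref{basic}, $u$ is uniformly continuous and its energy on balls of a fixed radius is uniformly bounded. So $w=u(\cdot+h)-u$ is bounded and uniformly continuous. Fix $k_0>0$. Since $\sum_{i=0}^{n-1}w(x+ih)\le Cn^\gamma$ and $\gamma<1$, there are $R_0,c>0$ such that
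\begin{equation}\label{dense}
|\{w\le k_0\}\cap B_{R_0}(x)|\ge c\qquad\text{for all }x\in X.
\end{equation}
Tile $X$ by unit cubes, and let $n(k,L)$ be the number of cubes that meet $\{w>k\}\cap B_L$. Let $k_0\le k<k'$ and $L\ge\sqrt N$. Apply Lemma \ref{diff} to $u(\cdot+h)$ and $u$, at the level $k$, with $\zeta=\min\{1,(3-|x|/L)_+\}$. Both terms $\E_{K_0}$ vanish.

In each cube counted by $n(k',L)$ we have $W\ge(k'-k)/2$ on a set of measure bounded below. By \eqref{J} and \eqref{dense}, the left side of \eqref{diffeq} is at least $c\,n(k',L)$, where $c$ depends on $k'-k$ but not on $L$.

Only the cubes counted by $n(k,3L)$ contribute to $\mathcal R$. For $|x-y|<1$ use \eqref{near}, and for $|x-y|\ge1$ use $|\delta\zeta|\le(|x-y|/L)^\gamma$. Each cube then contributes at most
\[
CL^{-m}+CL^{-\gamma m}\int_1^\infty t^{(\gamma-s)p-1}dt\le CL^{-\gamma}.
\]
Therefore $n(k',L)\le CL^{-\gamma}n(k,3L)$. Iterate this $i>N/\gamma$ times, with equally spaced levels between $k_0$ and $2k_0$. We get $n(2k_0,L)\le CL^{N-i\gamma}<1$ for all large $L$, so $w\le2k_0$. As $k_0$ is arbitrary, $w\le0$. Replacing $h$ by $-h$ gives $w=0$.

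This settles the case $X=\R^N$. By Lemma \ref{reduce}, we may now assume $N=2$ in the mixed case and $N=1$ in the other two. Lemma \ref{cacc} holds in these dimensions too, and gives $\I_R(u)\le CR^{N+(\gamma-s)p}$ for $R\ge1$.

\emph{Step 2: the mixed case.} Fix $h>0$, and let $T$ be as in \eqref{inner}, with $\chi\ge0$ a cutoff between $B_R$ and $B_{2R}$. Since $T(D_0)\subset D_0$, the function $u\circ T-u$ is a test function. Hence
\[
\BB(u\circ T,u)\le\frac{Ch}R\,\I_{2R}(u)\le ChR^{(\gamma-\beta)p}\to0\qquad\text{as }R\to\infty.
\]
By Fatou's lemma $u(\cdot-he_1)-u$ is constant, and it vanishes on $D_0$. So $u$ does not depend on $x_1$ and is an entire solution for $(H,\partial H)$. We are reduced to $N=1$.

\emph{Step 3: the half-line.} We may assume $u(0)=0$. Let $\hat u=\max\{-1,\min\{u,1\}\}$, and test with $\hat u\zeta$, where $\zeta$ is a cutoff between $B_R$ and $B_{2R}$. This gives
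\[
\iint\zeta(x)J(\delta u)\,\delta\hat u\,K_0\le\I_{2R}(u)^{1/p'}\I_{2R}(\zeta)^{1/p}\le CR^{(\gamma-\sigma)(p-1)}\to0 .
\]
Thus $\hat u$ is constant, and $u\equiv0$.
\end{proof}

\begin{proposition}\label{sub}
Let $K$ be $1$-flat in $B_2$, and let $\LL_Ku=f$ in $B_2$, with $|u|\le\omega$ and $\|f\|_{L^q}\le1$. Let $0<\gamma\le\gamma_q$. Assume either that $\gamma<\beta$, or that $\gamma<\sigma$ and $B_2$ contains no interface point. Then $\|u\|_{C^\gamma(B_1)}\le C_\gamma$.
\end{proposition}
\begin{proof}
Let $\zeta$ be a cutoff between $B_1$ and $B_{3/2}$. If the claim fails, there are solutions $u_n$ such that the $C^\gamma$ seminorm of $v_n=\zeta u_n$ exceeds $n$. Nearly maximize the H\"older quotient over pairs whose distance is at least a small positive number. This gives $x_n\in B_{3/2}$ and $y_n$, with $r_n=|x_n-y_n|$, such that
\[
M_n:=\frac{|v_n(x_n)-v_n(y_n)|}{r_n^{\gamma}}\to\infty,\qquad|v_n(x)-v_n(y)|\le2M_n|x-y|^\gamma\quad\text{if }|x-y|\ge r_n .
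\]
Since the $v_n$ are uniformly bounded, $r_n\to0$.

We choose centres $z_n$, after passing to a subsequence. If $x_n$ is within $O(r_n)$ of the interface, $z_n$ is the nearest interface point. Failing that, if $x_n$ is within $O(r_n)$ of the boundary, $z_n$ is the nearest boundary point. Otherwise $z_n=x_n$. The rescaled configurations agree with a fixed one on larger and larger balls, and that one is mixed only in the first case. If its Dirichlet part is nonempty, then $u_n(z_n)=0$. Put
\[
U_n(x)=\zeta(z_n)\frac{u_n(z_n+r_nx)-u_n(z_n)}{M_nr_n^\gamma},\qquad V_n(x)=\frac{v_n(z_n+r_nx)-v_n(z_n)}{M_nr_n^\gamma}.
\]
Then $|V_n(x)-V_n(y)|\le C(1+|x-y|)^\gamma$ and $|U_n-V_n|\le C(r_n|x|)^\sigma/(M_nr_n^\gamma)\le C|x|^\sigma/M_n$. The right-hand side in the equation for $U_n$ has norm at most $M_n^{1-p}$, because $\gamma\le\gamma_q$. By Lemma \ref{compact}, $U_n$ and $V_n$ converge along a subsequence to an entire solution, which is constant by Theorem \ref{liou}. But $V_n$ oscillates by at least $1$ in a fixed ball, a contradiction.
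\end{proof}

\subsection*{The singular solution}
From now on the configuration is $(H,D_0)$ unless stated otherwise, and $u^{(r)}(x)=r^{-\beta}u(rx)$.

\begin{proposition}\label{profile}
There is a universal $C_0$ such that every flat kernel has an entire solution $\Phi=\Phi(x_1,x_N)$ with $\Phi(e_1)=1$ and
\begin{equation}\label{prof}
\Phi\ge0,\qquad C_0^{-1}r^\beta\le\sup_{B_r}\Phi\le C_0r^\beta\quad\text{for all }r>0.
\end{equation}
\end{proposition}
\begin{proof}
By Lemma \ref{reduce} we may assume $N=2$.

\emph{Step 1: choice of the interface.} Fix a smooth function $0\le g\le1$, $g\not\equiv0$, with compact support in $H\setminus\overline{B_4}$. For $|t|\le1$ let $u_t$ minimize $\iint|\delta u|^pK_0$ among the functions that equal $g$ outside $B_4$ and have zero trace on $D_t$. Let $E(t)$ be the minimum. By comparison, $0\le u_{t+h}\le u_t\le1$ for $h>0$.

The function $E$ is nondecreasing. It is also Lipschitz: if $\chi$ is a cutoff between $B_2$ and $B_3$ and $h$ is small, then $u_t\circ T$ competes with $u_{t+h}$, so $E(t+h)\le(1+Ch)E(t)$ by \eqref{inner}. By Lemma \ref{basic}(iii), $u_{-1}(0)>0=u_1(0)$, so $E(-1)<E(1)$ by uniqueness of minimizers. Hence there is $t\in(-1,1)$ at which $E'(t)$ exists and is positive.

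Let $u$ and $v_h$ be obtained from $u_t$ and $u_{t+h}$ by moving $te_1$ to the origin and dividing by $E'(t)^{1/p}$. They solve the homogeneous equation in $B_3$, for $D_0$ and $D_h$ respectively. The Euler--Lagrange equation of $u$ shows that $\BB(v_h,u)$ is the difference of their energies. Thus, for some $h_0>0$,
\begin{equation}\label{release}
h/2\le\BB(v_h,u)\le2h\qquad\text{for }0<h\le h_0.
\end{equation}

\emph{Step 2: upper bound.} We claim that there are universal $L,c_1>0$ with the following property. If $0\le V\le U\le2\omega$ solve the homogeneous equation for a flat kernel in $B_L$, for $D_1$ and $D_0$ respectively, and $\sup_{B_1}U=1$, then $\BB(V,U)\ge c_1$. Otherwise Lemma \ref{compact} and Fatou's lemma give entire solutions with the same properties and $\BB(V,U)=0$. Then $U=V$, so $U$ vanishes on $D_1$. This contradicts Lemma \ref{basic}(iii).

Let $S(r)=\sup_{B_r}u$ and $r_1=\min\{h_0,3/L\}$. Given $r$, choose $\bar r\ge r$ at which $S(\bar r)/\bar r^\sigma$ is at least half of its supremum over $[r,\infty)$. In particular $S(r)\le2S(\bar r)(r/\bar r)^\sigma$. If $\bar r\le r_1$, the claim applies to $U=u(\bar r\,\cdot)/S(\bar r)$ and $V=v_{\bar r}(\bar r\,\cdot)/S(\bar r)$. By \eqref{release},
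\[
c_1\le\BB(V,U)=\frac{\bar r^{sp-2}}{S(\bar r)^p}\,\BB(v_{\bar r},u)\le\frac{2\bar r^{\beta p}}{S(\bar r)^p},
\]
and so $S(r)\le Cr^\beta$. If $\bar r>r_1$, then $S(r)\le2\|u\|_\infty(r/r_1)^\sigma$, which is at most $r^\beta$ for small $r$. Thus $S(r)\le Cr^\beta$ for all small $r$, with $C$ universal. Since $u$ is bounded and $\sigma>\beta$, it follows that $u^{(h)}\le C\omega$ for all small $h$, again with $C$ universal.

\emph{Step 3: lower bound.} Let $\chi$ be a cutoff between $B_1$ and $B_2$. The function $(1-\chi(\cdot/h))u$ competes with $v_h$. Rescaling \eqref{release}, we get for small $h$
\[
\tfrac12\le\I_2\big((1-\chi)u^{(h)}\big)-\I_2(u^{(h)})\le C\,\I_2(\chi u^{(h)})^{1/p}\le C\Big(\sup_{B_4}u^{(h)}\Big)^{1/p}.
\]
The second inequality uses Minkowski's inequality and the universal bound on these energies. The third uses Lemma \ref{cacc}. So $S(r)\ge cr^\beta$ for all small $r$, with $c$ universal.

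By Lemma \ref{compact}, $u^{(h)}$ converges along a sequence $h\to0$ to an entire solution satisfying \eqref{prof}. By Lemmas \ref{compact} and \ref{basic}(iii), its value at $e_1$ has a universal positive lower bound. We divide by this value.
\end{proof}

We call \emph{profile} any entire solution that satisfies \eqref{prof}. If $\Phi$ is a profile, so is $\Phi^{(r)}$. By Lemma \ref{basic}(i), there is a universal $c_0>0$ such that every profile satisfies
\begin{equation}\label{fat}
|\{\Phi\ge c_0\}\cap B_2|\ge c_0.
\end{equation}

\subsection*{Comparison with the profile}
In the next two statements we assume $\gamma_q>\beta$, and $K_0$ is the kernel $K$ frozen at the origin.

\begin{lemma}\label{comp}
There is a universal $\theta\in(0,1)$, and for each $n\ge1$ there is $\nu_n\ge1$, such that the following holds for all $A\ge1$ and $0<\epsilon\le\epsilon_0(A,n)$. Let $K$ be $\epsilon^{\nu_n}$-flat in $B_4$. Let $\LL_Ku=f$ and $\LL_{K_0}v=0$ in $B_4$, with $\|f\|_{L^q}\le\epsilon^{\nu_n}$ and $|u|,|v|\le A\omega$. Let $w$ be either $u-v$ or $v-u$. If
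\[
w\le\epsilon\omega\ \text{ in }H\qquad\text{and}\qquad|\{w\le-\epsilon^\theta\}\cap B_2|\ge1/A,
\]
then $w\le\epsilon^n$ in $B_1$.
\end{lemma}
\begin{proof}
We have $\beta(p-1)+m-sp=m-1-\beta$, and this is positive because $\beta<1-\frac1p<m-1$. So we can fix $\gamma\in(0,\beta)$ and $\kappa\in(0,m-1)$ with
\begin{equation}\label{kappa}
\gamma(p-1-\kappa)+m-sp>0.
\end{equation}
Put $\theta=\kappa/(2p)$ and $\nu=\nu_n=n(1+N/\gamma)+2$, and fix an integer $j\ge2\nu/\kappa$. In this proof constants may depend on $A$ and $n$. By Proposition \ref{sub}, $u$ and $v$ are bounded in $C^\gamma(B_{7/2})$. By Lemma \ref{basic}(ii), \eqref{near} holds for small balls centred in $B_3$.

Let $W=w_+$, $\rho_i=2+i/j$ and $Y_i=\int_{B_{\rho_i}}W$ for $0\le i\le j$. Given $i<j$, apply Lemma \ref{diff} with the kernel $K_0$, the level $0$, and a cutoff $\zeta$ between $B_{\rho_i}$ and $B_{\rho_i+1/(2j)}$. (If $w=v-u$, exchange the roles of $u$ and $v$ there.) By \eqref{J}, the left side of \eqref{diffeq} is at least $c\epsilon^{\theta p}Y_i$. For $\varphi=W\zeta^2$ we have $\E_{K_0}(v,\varphi)=0$ and
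\[
|\E_{K_0}(u,\varphi)|\le\int|f|\varphi+\iint|\delta u|^{p-1}|\delta\varphi|\,|K-K_0|\le C\epsilon^\nu .
\]
Here we used \eqref{flat}, the energy bounds and, for the tail, $\sigma(p-1)+\alpha<sp$.

We claim that $\mathcal R\le C\epsilon^\kappa Y_{i+1}$. For $x\in B_3$ with $W(x)>0$ put $\ell(x)=cW(x)^{1/\gamma}$. Here $c$ is so small that $W(x)/2\le W\le2W(x)$ in $B_{5\ell(x)}(x)$. Note that $\ell\le C\epsilon^{1/\gamma}$. We split the inner integral in $\mathcal R$ into three ranges.

(a) The range $|x-y|\ge\frac12$. Here $W(y)^{m-1}G^{p-m}\le C\epsilon^{m-1}\omega(y)^{p-1}$, so this part of the inner integral is at most $C\epsilon^\kappa$.

(b) The range $\ell(x)\le|x-y|<\frac12$. Here $W(y)\le C\min\{\epsilon,|x-y|^\gamma\}$ and $G\le C|x-y|^\gamma$. The integrand is at most $C\epsilon^\kappa|x-y|^{\gamma(p-1-\kappa)+m-sp-N}$. By \eqref{kappa}, this part is also at most $C\epsilon^\kappa$.

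(c) The range $|x-y|<\ell(x)$. By Vitali's lemma there are disjoint balls $B^l=B_{\ell(x_l)}(x_l)$, with $x_l\in\{W\zeta>0\}$, whose fivefold dilates cover $\{W\zeta>0\}$. They lie in $B_{\rho_{i+1}}$ if $\epsilon$ is small. On $5B^l$ the functions $W$ and $\ell$ are comparable to their values at $x_l$. By \eqref{near} and \eqref{kappa}, the points $x\in5B^l$ contribute to $\mathcal R$, in this range, at most
\[
CW(x_l)^m\ell(x_l)^{N+\gamma(p-m)+m-sp}\le CW(x_l)^{1+\kappa}\ell(x_l)^N\le C\epsilon^\kappa\int_{B^l}W .
\]
Summing over $l$ and adding (a) and (b) proves the claim.

We have shown that $Y_i\le C\epsilon^{\kappa/2}Y_{i+1}+C\epsilon^{\nu-1}$. After $j$ steps, $Y_0\le C\epsilon^{\nu-1}$. Since $W$ is bounded in $C^\gamma(B_2)$,
\[
\Big(\sup_{B_1}W\Big)^{1+N/\gamma}\le CY_0\le C\epsilon\cdot\epsilon^{n(1+N/\gamma)},
\]
and the lemma follows for small $\epsilon$.
\end{proof}

Fix $\beta'\in(\beta,\sigma]$ with $(\beta'-\beta)\nu_2\le\min\{\alpha,(p-1)(\gamma_q-\beta)\}$. Put $\psi(x)=\max\{1,|x|\}^{\beta'}$, so that $\psi\le\omega$.

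\begin{proposition}\label{trap}
Let $|k^-|,|k^+|\le A$ and $0<\epsilon\le\epsilon_1(A)$. Let $K$ be $\epsilon^{\nu_2}$-flat in $B_4$, let $\LL_Ku=f$ in $B_4$ with $\|f\|_{L^q}\le\epsilon^{\nu_2}$, and let $\Phi$ be a profile for $K_0$. If
\[
k^-\Phi-\epsilon\psi\le u\le k^+\Phi+\epsilon\psi\qquad\text{in }H,
\]
then, with $C$ universal,
\[
(k^--C\epsilon^\theta)\Phi-\epsilon|x|^{\beta'}\le u\le(k^++C\epsilon^\theta)\Phi+\epsilon|x|^{\beta'}\qquad\text{in }H.
\]
\end{proposition}
\begin{proof}
Let $r_i=2^{-i}$, $\epsilon_i=r_i^{\beta'-\beta}\epsilon$, $k_0^\pm=k^\pm$ and $k_{i+1}^\pm=k_i^\pm\pm4\epsilon_i^\theta/c_0$. Then $|k_i^\pm-k^\pm|\le C\epsilon^\theta\le1$. We prove by induction that
\begin{equation}\label{step}
k_i^-\Phi^{(r_i)}-\epsilon_i\psi\le u^{(r_i)}\le k_i^+\Phi^{(r_i)}+\epsilon_i\psi\qquad\text{in }H.
\end{equation}
Assume \eqref{step}. Then $|u^{(r_i)}|\le C(A)\omega$. By the choice of $\beta'$, both the flatness constant and the norm of the right-hand side in the equation for $u^{(r_i)}$ are at most $\epsilon_i^{\nu_2}$. The function $w=u^{(r_i)}-k_{i+1}^+\Phi^{(r_i)}$ satisfies $w\le\epsilon_i\psi$ in $H$, and $w\le-\epsilon_i^\theta$ on $\{\Phi^{(r_i)}\ge c_0\}\cap B_2$. By \eqref{fat} and Lemma \ref{comp}, $w\le\epsilon_i^2\le2^{-\beta'}\epsilon_i$ in $B_1$. Hence $w\le\epsilon_i\max\{\frac12,|x|\}^{\beta'}$ in $H$, that is, $w^{(1/2)}\le\epsilon_{i+1}\psi$. This is the upper bound in \eqref{step} for $i+1$. The lower bound is symmetric.

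In the original variables the error term in \eqref{step} is $\epsilon\max\{r_i,|x|\}^{\beta'}$. Let $i\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By homogeneity let $\|f\|_{L^q}=1$, so that $u$ is bounded by Lemma \ref{bdd}. It suffices to estimate the flattened function, again called $u$, near the origin. If $\gamma_q<\beta$, or if the origin is not an interface point, this is Proposition \ref{sub} after a rescaling.

Let now $\gamma_q>\beta$ and $(X,D)=(H,D_0)$. There are small $r,\lambda>0$ such that, for every $z\in\Gamma_0\cap B_{1/2}$, the function $\lambda u(z+r\,\cdot)$ satisfies the hypotheses of Proposition \ref{trap} with $k^\pm=0$ and $\epsilon=\epsilon_1(1)$. Since $u$ is bounded, we conclude that
\begin{equation}\label{decay}
|u(x)|\le C|x-z|^\beta\qquad\text{for }x\in H,\ z\in\Gamma_0\cap B_{1/2}.
\end{equation}
Let $x$ be close to the origin and let $d=\dist(x,\Gamma_0)>0$. By \eqref{decay}, the function $d^{-\beta}u(x+\frac d2\,\cdot)$ is bounded by $C\omega$. It solves an equation in $B_2$, where there is no interface point, and its right-hand side is bounded in $L^q$. Since $\beta<\sigma$, Proposition \ref{sub} gives $|u(x)-u(y)|\le C|x-y|^\beta$ for $|x-y|<d/2$. For $|x-y|\ge d/2$ the same inequality follows from \eqref{decay}.
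\end{proof}

\section{Behaviour at the interface}

We first classify the entire solutions with critical growth.

\begin{theorem}\label{class}
Let $\Phi$ be a profile for a flat kernel. Every entire solution for that kernel with $|u|\le C|x|^\beta$ is a multiple of $\Phi$. Moreover $\Phi$ is homogeneous of degree $\beta$.
\end{theorem}
\begin{proof}
There is no right-hand side, so we may take $q=\infty$. Apply Proposition \ref{trap} with $k^\pm=0$ to a small multiple of $u^{(R)}$ and to $\Phi^{(R)}$. Scaling back gives $|u|\le C\Phi+CR^{\beta-\beta'}|x|^{\beta'}$. Letting $R\to\infty$ and normalizing, we may assume $|u|\le\Phi$. Let $k$ be the least number with $u\le k\Phi$, and put $Z=k\Phi-u\ge0$.

Suppose that $\sup_{B_1}Z^{(R)}\ge\eta>0$ along a sequence $R\to\infty$. By Lemma \ref{basic}(i), $Z^{(R)}\ge\eta/2$ on a subset of $B_2$ of measure bounded below. For small $\epsilon$, the function
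\[
w=u^{(R)}-(k-\epsilon/C_0)\Phi^{(R)}
\]
is at most $-\epsilon^\theta$ on that subset, and at most $\epsilon|x|^\beta$ in $H$. Put $\epsilon'=\epsilon^{2/\theta}$ and define $\rho$ by $\rho^{\beta'-\beta}=\epsilon'$. Fix $n$, independent of $\epsilon$, such that $\rho^{-\beta}\epsilon^n\le\epsilon'$. Lemma \ref{comp} gives $w\le\epsilon^n$ in $B_1$. Hence $w^{(\rho)}\le\epsilon'$ for $|x|<1/\rho$, while $w^{(\rho)}\le|x|^\beta\le\epsilon'|x|^{\beta'}$ for $|x|\ge1/\rho$.

So Proposition \ref{trap} applies to $u^{(\rho R)}$ with $\epsilon'$, $k^-=-1$ and $k^+=k-\epsilon/C_0$. Scaling back and letting $R\to\infty$ gives $u\le(k-\epsilon/C_0+C\epsilon^2)\Phi$. For small $\epsilon$ this contradicts the choice of $k$.

Therefore $Z=o(|x|^\beta)$ at infinity. For any $\epsilon>0$ we then have $0\le Z^{(R)}\le\epsilon\psi$ for all large $R$. Proposition \ref{trap} with $k^\pm=k$ gives, as $R\to\infty$, that $u\ge(k-C\epsilon^\theta)\Phi$. Thus $u=k\Phi$.

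In particular $\Phi^{(r)}=c(r)\Phi$. By \eqref{prof}, $c(r)^i=c(r^i)$ lies in $[C_0^{-2},C_0^2]$ for every integer $i$. So $c(r)=1$.
\end{proof}

It follows that each flat kernel has exactly one profile with $\Phi(e_1)=1$. By Lemma \ref{compact}, it depends continuously on the kernel.

We can now define the functions in Theorem \ref{T2}. For $z\in\Gamma$ choose orthonormal coordinates in which $e_N$ is the inner normal to $\partial\Omega$, and $e_1$ is normal to $\Gamma$ and points into $\SN$. Then $\Phi_z$ is the normalized profile of the kernel $a(z,z,h/|h|)|h|^{-N-sp}$, extended evenly in $x_N$.

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1: the expansion.} Flatten near a point of $\Gamma$. For $z\in\Gamma_0\cap B_{1/2}$ let $\tilde\Phi_z$ be the normalized profile of the frozen kernel $\tilde K_z$, and put $u_{z,r}=r^{-\beta}\tilde u(z+r\,\cdot)$. By \eqref{decay}, $|u_{z,r}|\le C|x|^\beta$.

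Fix $z_0$. By Lemma \ref{compact} and Theorem \ref{class}, $u_{z_0,r}\to k_0\tilde\Phi_{z_0}$ locally uniformly along some sequence $r\to0$, for some $k_0\in\R$. Let $\epsilon>0$ be small. Since $\beta'>\beta$, the inequality
\[
|u_{z,r}-k_0\tilde\Phi_z|\le\epsilon\psi
\]
is automatic outside a ball that depends only on $\epsilon$. It therefore holds in all of $H$ for a small $r$ of the sequence and, by continuity, for all $z$ near $z_0$. We take $r$ so small that Proposition \ref{trap} applies. For these $z$ we get
\[
|\tilde u(z+x)-k_0\tilde\Phi_z(x)|\le C\epsilon^\theta|x|^\beta\qquad\text{for }|x|\le r.
\]
Taking $z=z_0$ gives the expansion at $z_0$, with coefficient $\tilde k(z_0)=k_0$. For $z$ near $z_0$ the same inequality gives $|\tilde k(z)-k_0|\le C\epsilon^\theta$. So $\tilde k$ is continuous and the remainder is locally uniform.

By Theorem \ref{class}, $\tilde\Phi_z$ is a positive multiple of $\Phi_{\Psi(z)}\circ D\Psi(z)$, and the factor is continuous in $z$. The $\Phi_z$ are homogeneous and locally equicontinuous, so the expansion carries over to $\Omega$.

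\emph{Step 2: positivity of $u$.} Let $f\ge0$, $f\not\equiv0$. Then $u\ge0$ and $u\not\equiv0$. Let $u(x_0)=0$, and flatten in a neighbourhood of $x_0$ so small that $u\not\equiv0$ outside it. As $x\to0$, the first integral in \eqref{ftilde} has a positive limit and the last term tends to zero. So $\tilde f>0$ in some ball $B_{2r_0}$. In particular $\tilde u\not\equiv0$, and Lemma \ref{basic}(iii) gives $\tilde u>0$ in $B_{2r_0}\setminus D$. Hence $x_0\in\SD$.

\emph{Step 3: positivity of $k$.} Let $x_0\in\Gamma$ and keep the chart of Step 2. Write $\Phi=\tilde\Phi_0$ and $K_0=\tilde K_0$, and let $K^r$ be the kernel in the equation for $\tilde u^{(r)}$. Let $\mathcal V$ be the space of functions in $W^{s,p}(H)$ that vanish outside $B_8$ and have zero trace on $D_0$. For small $r$ put $g_r=(\Phi-r)_+\mathbf 1_{B_{r_0/r}}$. Let $b_r$ minimize $\I_8$, with the kernel $K^r$, over $g_r+\mathcal V$. The support of $g_r$ is compact and misses $D_0$. By Step 2 and comparison, there is $C_r$ with
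\begin{equation}\label{below}
0\le b_r\le C_r\tilde u^{(r)}.
\end{equation}

We claim that $b_r\to\Phi$ uniformly in $B_6$ as $r\to0$. If $M>\sup_{B_9}\Phi$ is large, independently of $r$, then $\int_{H\setminus B_8}J(M-g_r(y))K^r(x,y)\,dy>0$ for all $x\in B_8$. Testing with $(b_r-M)_+\mathbf 1_{B_8}$ shows that $b_r\le M$ in $B_8$. By minimality, $\varphi_r=b_r-g_r$ is bounded in $\mathcal V$. Since $\E_{K^r}(b_r,\varphi_r)=0=\E_{K_0}(\Phi,\varphi_r)$,
\[
\iint\big(J(\delta b_r)-J(\delta g_r)\big)\,\delta\varphi_r\,K^r=\iint\big(J(\delta\Phi)K_0-J(\delta g_r)K^r\big)\,\delta\varphi_r .
\]
On pairs with a point in $B_8$ we have $|\delta g_r|\le|\delta\Phi|+C\mathbf 1_{\{|x-y|>1\}}$. So the right side tends to zero, by H\"older's inequality and dominated convergence. The integrand on the left is nonnegative. Restricting it to $B_8\times(B_{10}\setminus B_9)$ and using \eqref{J}, we get $\varphi_r\to0$ in $L^p$. The claim now follows from Lemma \ref{basic}(i).

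Let $\hat b_r$ equal $b_r$ in $B_6$ and $\Phi$ elsewhere. Then $\hat b_r\to\Phi$ uniformly in $H$. In $B_4$,
\[
\LL_{K^r}\hat b_r(x)=\int_{H\setminus B_6}\big(J(b_r(x)-\Phi(y))-J(b_r(x)-b_r(y))\big)K^r(x,y)\,dy,
\]
and this tends to zero uniformly. For a small fixed $r$, Proposition \ref{trap} with $k^\pm=1$ gives $b_r\ge\frac12\Phi-|x|^{\beta'}$ in $B_1$. By \eqref{below}, $\tilde k(0)\ge1/(2C_r)>0$.

Finally, the upper bound in \eqref{two} follows from Theorem \ref{T1}. Near $\Gamma$ the lower bound follows from $\tilde u(z+te_1)=(\tilde k(z)+o(1))t^\beta$. On the rest of $\SN$ it follows from Step 2.
\end{proof}

\section{Moving the boundary conditions}

The constant in Theorem \ref{T1} depends on $\SD$ only through a lower bound for its measure and through the size and the $C^{1,\alpha}$ bounds of the charts. For small fixed $\rho$, the spheres $\{|x-z|=\rho\}$ meet $\partial\Omega$ transversally, uniformly in $z\in\partial\Omega$. So Theorem \ref{T1} holds for all the discs $\Delta_\rho(z)$ with a single constant. The sets of $\mathcal F_\rho$ are reached by comparison.

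\begin{proof}[Proof of Theorem \ref{T3}]
Let $\Delta\subset\Sigma$ be a disc of radius $\rho$, and let $v\ge0$ be the solution with Dirichlet part $\Delta$ and right-hand side $|f|$. The functions $(\pm u_\Sigma-v)_+$ have zero trace on $\Sigma$. By comparison, $|u_\Sigma|\le v\le C_\rho\dist(\cdot,\Delta)^\beta$. Such discs cover $\Sigma$, so
\[
|u_\Sigma|\le C_\rho\dist(\cdot,\Sigma)^\beta\qquad\text{in }\Omega.
\]
Now flatten $\partial\Omega$ by charts that do not depend on $\Sigma$. In a ball that misses $\Sigma$, the flattened function solves a problem with $D=\emptyset$. The last paragraph of the proof of Theorem \ref{T1} therefore applies, with $d$ the minimum of the distance to $\Sigma$ and a small fixed radius. It gives $\|u_\Sigma\|_{C^\beta(\overline\Omega)}\le C_\rho$.

Let $M$ be the maximum of $|u_\Sigma-u_{\Sigma'}|$ on $\Sigma\cup\Sigma'$. At each point of this set one of the two functions vanishes, so $M\le C_\rho\,d_H(\Sigma,\Sigma')^\beta$. The function $(u_\Sigma-u_{\Sigma'}-M)_+$ is a test function for both problems, so it vanishes by comparison. By symmetry, $|u_\Sigma-u_{\Sigma'}|\le M$ in $\Omega$.

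For optimality take $f\ge0$, $f\not\equiv0$, and let $\Sigma$ be a disc. By \eqref{two}, $u_\Sigma\notin C^\gamma(\overline\Omega)$ for any $\gamma>\beta$. For every $\Sigma'\in\mathcal F_\rho$ containing $\Sigma$, \eqref{two} also gives
\[
\|u_\Sigma-u_{\Sigma'}\|_{L^\infty}\ge\max_{\Sigma'}u_\Sigma\ge c\,d_H(\Sigma,\Sigma')^\beta .
\]
Taking for $\Sigma'$ the union of $\Sigma$ and a nearby disc makes this distance arbitrarily small.
\end{proof}

\end{document}
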